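# A formula for Siegel's local representation densities at all primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a finite explicit formula for the density of representations of one lattice by another over any non-archimedean local field. There is no restriction on the ranks, the Jordan splittings, or the ramification of 2. The same formula covers quadratic, hermitian and quaternionic forms, and it counts solutions modulo every power of the prime. It is a sum over partitions with positive terms. We deduce a polynomial-time algorithm for local densities, a uniform representability criterion, and a product formula for the volumes of integral isometry groups and their congruence subgroups.

## 1. Introduction

Let $L$ and $M$ be quadratic lattices of ranks $m$ and $n$. Siegel's theorem [Si] expresses the average number of representations of $M$ by the genus of $L$ as a product of local densities $\alpha(M,L)$. The case $M=L$ gives the mass formula. Brandhorst and Veniani [BV] compute the closely related orders of the images of $O(L)$ modulo $p^a$ and on the discriminant group, for lattices over $\mathbb Z_p$. We treat the general problem of evaluating $\alpha(M,L)$.

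### Previous results

*Representation densities.*

- Sato and Hironaka [SH] gave a formula for all $M,L$ over $\mathbb Z_p$ with $p$ odd. It is a sum over involutions in $S_n$ and further data.
- Over $\mathbb Z_2$, Yang [Y] treated $n\le2$.
- For $L$ a sum of hyperbolic planes, formulas are due to Katsurada [K] over $\mathbb Z_p$, and to Ikeda and Katsurada [IK] over all $p$-adic fields.
- Hironaka treated hermitian forms when the extension is unramified or $p$ is odd [H1, H2], and studied quaternion hermitian forms in [H3].

To my knowledge, no formula for general $M$ and $L$ was known even over $\mathbb Z_2$.

*The case $M=L$.* For $\mathbb Z_2$ see [W2, CS]. Gan and Yu [GY] treated classical groups in odd residue characteristic. Cho treated quadratic lattices [C1] and ramified hermitian lattices [C2] when the base field is unramified over $\mathbb Q_2$. Very recently Cho, Lee and Lee [CLL] settled quadratic lattices over all finite extensions of $\mathbb Q_2$.

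*Representability.* Criteria are due to O'Meara [OM] when 2 is a unit or unramified, and to Beli [Be] over all finite extensions of $\mathbb Q_2$. For hermitian lattices see [J, HL].

### What is new

1. **Theorem 1** evaluates $\alpha(M,L)$ for arbitrary $M$ and $L$, over every non-archimedean local field, for all the types of forms in §2.1.
2. **Corollary 2** decides representability by one family of inequalities, the same for all fields and types.
3. **Corollary 3** computes densities over $\mathbb Z_p$ in polynomial time, with the ranks part of the input.
4. **Theorem 4** is a product formula for $M=L$, with congruence conditions allowed. Without congruence conditions, its quadratic case in characteristic 0 is a new derivation of the densities in [GY, CLL]. Its hermitian case supplies the local factor of the mass formula at every wildly ramified prime. It also extends the order computations of [BV] to all local fields and all types of nondegenerate forms.

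### Method

The graph of a representation is a totally isotropic sublattice of $W=L\perp M(-1)$. We count these sublattices along a canonical chain $W_0\supset W_1\supset\cdots$, splitting off only hyperbolic planes. No classification of dyadic lattices is needed.

Several ingredients have precedents. Passing to graphs is the familiar doubling idea, and Cho used $L\perp L(-1)$ in [C4]. One step of the chain is a variant of Watson's transformation [W1]. Hanke [Ha] used related reductions for $n=1$. The lattices $B_j$ and spaces $Y_j$ of Theorem 4 are those of Cho [C1, C3] when $L'=L$. The uniform language for forms is that of Tits and Bak.

## 2. Statements

### 2.1. Lattices and densities

Let $F$ be a non-archimedean local field of any characteristic. Let $D$ be $F$, a separable quadratic field extension of $F$, or the quaternion division algebra over $F$. Write $a\mapsto\bar a$ for its standard involution. Let $O$ be its maximal order, $P=\Pi O$ the maximal ideal, $\kappa=O/P$ and $q=|\kappa|$.

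Choose a sign $\varepsilon$ and a subgroup $\Gamma\subset D$ from the table below. Put $A=D/\Gamma$, write $[a]$ for the class of $a$, and define
$$A_j=[P^j],\qquad q^{\delta_j}=|A_j/A_{j+1}|.$$

| Forms | $D$ | $\varepsilon$ | $\Gamma$ | $\delta_j$ |
|---|---|---|---|---|
| quadratic | $F$ | $1$ | $0$ | $1$ |
| alternating | $F$ | $-1$ | $F$ | $0$ |
| hermitian | unramified | $1$ | $\ker\mathrm{tr}$ | $1/2$ |
| hermitian | ramified, different $P^\lambda$ | $1$ | $\ker\mathrm{tr}$ | $0$ for $j+\lambda$ even, else $1$ |
| hermitian | quaternion | $1$ | $\ker\mathrm{tr}$ | $1/2$ for $j$ even, else $0$ |
| skew-hermitian | quaternion | $-1$ | $F$ | $1/2$ for $j$ even, else $1$ |

A *lattice* is a finite free right $O$-module $L$ with a biadditive map $h:L\times L\to D$ and a map $Q:L\to A$ such that
$$h(xa,yb)=\bar a\,h(x,y)\,b,\qquad h(y,x)=\varepsilon\overline{h(x,y)},\qquad Q(xa)=\bar a\,Q(x)\,a,$$
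$$Q(x+y)=Q(x)+Q(y)+[h(x,y)],\qquad h(x,x)=c+\varepsilon\bar c\ \text{ if }Q(x)=[c].$$
In the first row, $Q$ is a quadratic form and $h$ is its polar form. In the hermitian rows, the trace identifies $A$ with $F$ and $Q(x)$ with $h(x,x)$. In the last row, $Q$ is determined by $h$ unless $\operatorname{char}F=2$.

We write $L(-1)$ for $L$ with the negated form. We call $L$ *nondegenerate* if $h$ is, and then put $L^\#=\{x\in L\otimes D:h(x,L)\subset O\}$.

A lattice is *$j$-integral* if $h(L,L)\subset P^j$ and $Q(L)\subset A_j$. For generators $x_i$, it suffices to test the values $Q(x_i)$ and $h(x_i,x_l)$ with $i<l$. *Integral* means $0$-integral. Any lattice becomes integral after scaling by an element of $F^\times$.

Let $L,M$ be integral, and let $n=\operatorname{rank}M$. A linear map $f:M\to L$ is a *$k$-isometry* if the form $(f^*h_L-h_M,\ f^*Q_L-Q_M)$ on $M$ is $k$-integral. Put
$$\theta_j(n)=q^{n(n-1)/2+\delta_jn},\qquad \alpha_k(M,L)=\theta_0(n)\cdots\theta_{k-1}(n)\cdot\operatorname{Prob}(f\text{ is a }k\text{-isometry}).$$
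All probabilities refer to Haar measure, here on $\operatorname{Hom}(M,L)$. The *local density* is $\alpha(M,L)=\lim_k\alpha_k(M,L)$.

For quadratic forms this is the usual quantity
$$\alpha_k(M,L)=q^{k(n(n+1)/2-mn)}\,\#\{X\in\mathrm{Mat}_{m\times n}(O/P^k):Q_L\circ X\equiv Q_M\},$$
where the congruence is one of polynomials modulo $P^k$.

### 2.2. Residual spaces

A *$j$-space* is a finite-dimensional $\kappa$-space $V$ with maps $h,Q$ satisfying the identities above, with values in $P^j/P^{j+1}$ and $A_j/A_{j+1}$. Up to scaling, it is a quadratic, hermitian or alternating space according as $\delta_j=1$, $1/2$ or $0$.

A vector is *singular* if $Q$ vanishes on it. A subspace is *totally singular* if $h$ and $Q$ vanish on it, and *anisotropic* if it has no nonzero singular vector. Put
$$K(V)=\{x\in V:h(x,V)=0\},\qquad \operatorname{rad}V=\{x\in K(V):Q(x)=0\}.$$
Call $V$ *regular* if $\operatorname{rad}V=0$. A *hyperbolic plane* has a basis $e,f$ of singular vectors with $h(e,f)=\Pi^j$.

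Every $V$ is the orthogonal sum of its radical, of dimension $z$, of $w$ hyperbolic planes, and of an anisotropic space of dimension $a$. We call $(z,w,a)$ its *type*. Its number of totally singular $b$-dimensional subspaces is
$$I^j_b(z,w,a)=\sum_{c=0}^b q^{c(z-b+c)}\binom z{b-c}_q\binom wc_q\prod_{i=0}^{c-1}\bigl(q^{w+a-\delta_j-i}+1\bigr).\tag{1}$$
The binomials are Gaussian. These standard facts are reproved in Lemma 5.

For a $j$-integral lattice $W$, put
$$R_j(W)=\{x\in W:\ h(x,W)\subset P^{j+1},\ Q(x)\in A_{j+1}\}.$$
This is the preimage of the radical of the $j$-space $W/WP$. It is a $(j+1)$-integral lattice containing $WP$, and $W/R_j(W)$ is a regular $j$-space.

### 2.3. The formula

Let $W=L\perp M(-1)$, and let $\rho:W\to M/MP$ be the projection. Define
$$W_0=W,\qquad W_{j+1}=R_j(W_j),$$
$$V_j=W_j/W_{j+1},\qquad U_j=\text{image of }W_j\cap\ker\rho\text{ in }V_j,\qquad g_j=\dim\rho(W_j).\tag{2}$$
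Let $V_j$ have dimension $v_j$ and type $(0,w_j,a_j)$. Let $U_j$ have type $(z_j,w'_j,a'_j)$. Put $w_j=0$ for $j<0$. Note that $U_j$ has codimension $g_j-g_{j+1}$ in $V_j$.

For a sequence $n=n_0\ge n_1\ge\dots\ge n_k\ge0$ and $j<k$, put
$$s_j=n_j-n_{j+1},\qquad r_j=s_{j-2}+s_{j-4}+\cdots,\qquad t_j=g_{j+1}-n_{j+1},$$
where $s_i=0$ for $i<0$. Call the sequence *admissible* if $t_j\ge0$ and $r_j+s_j\le w_j$ for $0\le j<k$.

**Theorem 1.** *For all integral lattices $L,M$ and all $k\ge0$,*
$$\boxed{\ \alpha_k(M,L)=\sum_{\text{admissible}}\binom{g_k}{n_k}_{1/q}\ \prod_{j=0}^{k-1}\theta_j(n_j)\,q^{\,n_j(s_j+2r_j-v_j)}\,\Phi_j\ }\tag{3}$$
*where*
$$\Phi_j=\sum_{b=0}^{s_j}(-1)^bq^{b(b-1)/2-bt_j}\ I^j_b(z_j,\,w'_j-r_j,\,a'_j)\ I^j_{s_j-b}(0,\,w_j-r_j-b,\,a_j).$$
*Every term of (3) is strictly positive.*

*If $g_k=0$, then $\alpha(M,L)=\alpha_k(M,L)$. If $M$ is nondegenerate and $M^\#P^\nu\subset M$ with $\nu\ge0$, then $g_{2\nu+1}=0$.*

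For quadratic forms with $q$ odd, the invariants (2) can be read off from Jordan splittings (§7). In general, each step of the chain is a radical computation over $\kappa$.

### 2.4. Consequences

**Corollary 2.** *A $k$-isometry $M\to L$ exists if and only if*
$$g_{j+1}+w_j+w_{j-1}\ge n\tag{4}$$
*for $0\le j<k$. A form-preserving linear map $M\to L$ exists if and only if (4) holds for all $j\ge0$. For nondegenerate $M$, it suffices to check $j\le2\nu$.*

**Corollary 3.** *Given a prime $p$ and quadratic forms $L,M$ with integer coefficients, one can compute $\alpha_k(M,L)$ over $\mathbb Z_p$ deterministically in time polynomial in $k$ and the bit length of the input. For nondegenerate $M$, one can compute $\alpha(M,L)$ in time polynomial in the bit length of the input.*

Now let $L$ be integral and nondegenerate of rank $n$, and let $L'\subset L$ be a sublattice of finite index. Put
$$\operatorname{Aut}(L,L')=\{\sigma\in\operatorname{Aut}L:(\sigma-1)L\subset L'\}.$$
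Define $\beta(L,L')$ in the same way as $\alpha(L,L)$, but with $f$ uniformly distributed in $1+\operatorname{Hom}(L,L')$. Thus $\beta(L,L)=\alpha(L,L)$. Define
$$B_j=\{u\in L'\cap L^\#P^j:Q(u)\in A_j\},\qquad Y_j=B_j/R_j(B_j),\qquad y_j=\dim Y_j,$$
$$c_j=n-\dim(B_j/B_{j+1}),\qquad \eta_j=\dim K(Y_j)-\dim\frac{B_j\cap L^\#P^{j+1}}{B_{j+1}}.$$

**Theorem 4.** *Each $\eta_j$ is $0$ or $1$, and*
$$\boxed{\ \beta(L,L')=\prod_{j\ge0}2^{\eta_j}\ \theta_j(c_j)\ \theta_j(y_j)\,q^{-y_j^2}\,|\operatorname{Aut}Y_j|\ }\tag{5}$$
*Almost all factors equal $1$. Moreover,*
$$[\operatorname{Aut}L:\operatorname{Aut}(L,L')]=[L:L']^n\,\frac{\beta(L,L)}{\beta(L,L')}.\tag{6}$$

Here $\operatorname{Aut}Y_j$ is a finite orthogonal, unitary or symplectic group. With $L'=LP^a$, formula (6) gives the order of the image of $\operatorname{Aut}L$ in $\mathrm{GL}(L/LP^a)$. Applied to the pair $L^\#\supset L$, rescaled to be integral, it gives the order of the image in $\operatorname{Aut}(L^\#/L)$.

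## 3. Counting in finite spaces

Fix $j$, and write $\delta=\delta_j$ and $I_b=I^j_b$. For $t\ge0$ put
$$\omega_t(c)=\prod_{i=0}^{c-1}(1-q^{i-t}).$$
This is the probability that $c$ random vectors in $\kappa^t$ are linearly independent. It is positive for $c\le t$ and zero otherwise.

**Lemma 5.**

(a) *The type of a $j$-space is well defined, and (1) counts its totally singular $b$-subspaces.*

*Let $V$ have type $(0,w,a)$, let $U\subset V$ have codimension $d$ and type $\tau$, and let $0\le s\le w$.*

(b) *With $X$ running over the totally singular $s$-subspaces of $V$,*
$$\sum_X\omega_t(\dim X\cap U)=\sum_{b=0}^s(-1)^bq^{b(b-1)/2-bt}\,I_b(\tau)\,I_{s-b}(0,w-b,a).$$

(c) *Some such $X$ has $\dim X\cap U=\max(0,s-d)$.*

*Proof.* (a) Let $e$ be singular and $h(e,f)\ne0$. Then $Q(f+ec)=Q(f)+[h(f,e)c]$, and the additive map $c\mapsto[h(f,e)c]$ is onto $A_j/A_{j+1}$. Hence
$$f+ec\text{ is singular for exactly }q^{1-\delta}\text{ values of }c\in\kappa.\tag{7}$$
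So $e$ lies in a hyperbolic plane, which splits off. This gives the decomposition. By induction, a totally singular $S$ with $S\cap K(V)=0$ lies in a sum of $\dim S$ hyperbolic planes whose orthogonal complement is isometric to $S^\perp/S$.

Let $V$ be regular of dimension $v$, and let $N(V)$ be its number of singular vectors. If $V'$ is the complement of a hyperbolic plane, (7) gives $N(V)=qN(V')+(q-1)q^{v-1-\delta}$. By induction,
$$N(V)=q^{v-\delta}+q^w-q^{v-w-\delta}=1+(q^w-1)(q^{w+a-\delta}+1).$$
For fixed $v$ this is strictly increasing in $w$, so the type is well defined.

Choosing vectors successively, we find
$$\prod_{i<b}q^i(q^{w-i}-1)(q^{w-i+a-\delta}+1)$$
ordered bases of totally singular $b$-subspaces. Division by $|\mathrm{GL}_b(\kappa)|$ gives (1) for $z=0$.

In general, choose the $c$-dimensional image of the subspace in $V/\operatorname{rad}V$ and its $(b-c)$-dimensional intersection with the radical. There remain $q^{c(z-b+c)}$ lifts.

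(b) The $q$-binomial theorem gives
$$\omega_t(c)=\sum_b(-1)^bq^{b(b-1)/2-bt}\binom cb_q.$$
The sum $\sum_X\binom{\dim X\cap U}b_q$ counts pairs $S\subset X$ with $S\subset U$ and $\dim S=b$. There are $I_b(\tau)$ choices for $S$, and then $I_{s-b}(0,w-b,a)$ choices for $X/S\subset S^\perp/S$.

(c) Choose a totally singular $X$ of dimension $w$ with $\dim(X+U)$ maximal. Suppose that $X+U\ne V$ and that $0\ne e\in X\cap U$.

Write $V=\langle e,f\rangle\perp V'$. By (7), for each $x\in V'$ some vector $f+x+ec$ is singular. Together with $e$, these vectors span $V$. So one of them, say $y$, lies outside $X+U$.

The subspace $X'=(X\cap y^\perp)+y\kappa$ is totally singular of dimension $w$. Since $X=(X\cap y^\perp)+e\kappa$ and $e\in U$, the space $X'+U$ strictly contains $X+U$. This is a contradiction.

Thus $X\cap U=0$ or $X+U=V$. A suitable $s$-subspace of $X$ proves the claim. ∎

The next lemma is needed only for Theorem 4.

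**Lemma 6.** *Let $V$ have type $(0,d,a)$ with $\dim K(V)=a$. Let $U\supset K(V)$ be a subspace of dimension $u=d+a$. Put $Y=U/\operatorname{rad}U$, $y=\dim Y$ and $\eta=\dim K(Y)-a$. Then $\eta\in\{0,1\}$, and the number of totally singular complements of $U$ in $V$ is*
$$2^\eta\,|\operatorname{Aut}Y|\,q^{\Delta(u)-\Delta(y)},\qquad\Delta(x)=\frac{x(x+1)}2-\delta x.$$

*Proof.* Suppose that $0\ne e\in\operatorname{rad}U$. Since $U\subset e^\perp\ne V$, every complement of $U$ contains exactly $q^{d-1}$ vectors $f$ with $h(e,f)=\Pi^j$. By (7), $V$ has $q^{2d+a-1-\delta}$ singular vectors $f$ with this property.

Fix such an $f$. The totally singular complements containing $f$ are the spaces $f\kappa\oplus X_1$, where $X_1$ is a totally singular complement of $U/e\kappa$ in $e^\perp/e\kappa\cong\langle e,f\rangle^\perp$. So the count for $(U,V)$ is $q^{u-\delta}=q^{\Delta(u)-\Delta(u-1)}$ times the count for $(U/e\kappa,\,e^\perp/e\kappa)$. The smaller pair satisfies the hypotheses with the same $Y$ and $a$. We may therefore assume $U=Y$.

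On $K=K(Y)$ the map $Q$ is additive and injective. Hence $\dim K\le\delta\le1$, and $\operatorname{Aut}Y$ fixes $K$ pointwise. Since $K(V)\subset K$, we get $\eta\in\{0,1\}$.

*Case $\eta=0$.* Then $K=K(V)$, and $V=Y\perp Y_1$ with $\dim Y_1=d$ and $h$ nondegenerate on $Y_1$. The totally singular complements of $Y$ are the graphs of the form-preserving maps $\varphi:Y_1(-1)\to Y$. One exists by Lemma 5(c). Each is injective and satisfies $Y=\varphi(Y_1)\perp K$. So $\operatorname{Aut}Y$ acts simply transitively on them.

*Case $\eta=1$.* Then $a=0$ and $\delta=1$. A totally singular $d$-subspace $X$ equals $X^\perp$ and does not contain $K$. So $X_1=X\cap K^\perp$ has dimension $d-1$. Thus $K^\perp$ has type $(0,d-1,1)$, and the previous case applies to $Y\subset K^\perp$.

We have $X\cap Y=X_1\cap Y$. Each totally singular $(d-1)$-subspace $X_1\subset K^\perp$ lies in exactly $I_1(0,1,0)=2$ spaces $X$. The count is therefore $2|\operatorname{Aut}Y|$. ∎

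## 4. Proof of Theorem 1

We work in a setting that is stable under induction. Let $W$ be any $j$-integral lattice, and let $\rho$ be any $O$-linear map from $W$ to a $\kappa$-space. Start the chain with $W_j=W$, and define $W_i,V_i,U_i,g_i$ for $i\ge j$ as in (2).

### 4.1. Splitting off hyperbolic planes

**Lemma 7.**

(a) *$W_iP\subset W_{i+2}$ for all $i\ge j$.*

(b) *Any basis of a totally singular $s$-subspace of $V_j$ lifts to vectors $e_1,\dots,e_s$ for which there is a splitting*
$$W=H\perp W',\qquad H=\langle e_1,f_1\rangle\perp\dots\perp\langle e_s,f_s\rangle,$$
*with $Q(e_l)=Q(f_l)=0$ and $h(e_l,f_l)=\Pi^j$.*

(c) *Let $i>j$. Then $\rho(W'_i)=\rho(W_i)$. If $i-j$ is odd, the pair $U_i\subset V_i$ is the same for $W$ and $W'$. If $i-j$ is even, the pair for $W$ arises from the pair for $W'$ by adding $s$ hyperbolic planes to both members.*

*Proof.* (a) Let $x\in W_i$. Then $x\Pi\in W_{i+1}$ and $Q(x\Pi)\in A_{i+2}$. Also $h(W_{i+1},x\Pi)\subset P^{i+2}$, by the definition of $W_{i+1}$.

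(b) Since $V_j$ is regular, pairing with the given basis vectors defines linearly independent functionals on $V_j$. Let $e$ lift the first basis vector. Choose $f\in W$ with $h(e,f)=\Pi^j$ whose image in $V_j$ is orthogonal to the other basis vectors.

Suppose $Q(e)=[c]$ with $c\in P^i$ and $i>j$. Then
$$Q(e-f\Pi^{-j}c)=Q(f\Pi^{-j}c)\in A_{2i-j}\subset A_{i+1}.$$
Replace $e$ by this vector, and multiply $f$ by a unit in $1+P^{i-j}$ to restore $h(e,f)=\Pi^j$. The process converges. Since $\Gamma$ is closed, the limit satisfies $Q(e)=0$.

Now write $Q(f)=[c']$ with $c'\in P^j$, and replace $f$ by $f-e\,h(f,e)^{-1}c'$. Then $Q(f)=0$. The plane $\langle e,f\rangle$ splits off because $W$ is $j$-integral. The other basis vectors lie in the residual space of its complement, and we continue by induction.

(c) Put $H_i=HP^{\lceil(i-j)/2\rceil}$. If $i-j$ is even, $h$ is nondegenerate on the $i$-space $H_i/H_iP$. If $i-j$ is odd, $H_i$ is $(i+1)$-integral. In both cases
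$$R_i(H_i\perp W'_i)=H_{i+1}\perp W'_{i+1}.$$
Hence $W_i=H_i\perp W'_i$ for all $i\ge j$. For $i>j$ we have $H_i\subset WP\subset\ker\rho$, and the claims follow. ∎

Taking $s=w_j$ gives
$$w_j\le w'_{j+2},\qquad w_j\le w_{j+2}.\tag{8}$$
In particular, all arguments of $I^j$ in Theorem 1 are nonnegative.

### 4.2. The reduction step

Fix $k\ge j$, and put $\gamma_n=\prod_{i=1}^n(1-q^{-i})$. Call $x=(x_1,\dots,x_n)\in W^n$ *good* if its span is $k$-integral and $\rho(x_1),\dots,\rho(x_n)$ are linearly independent. Goodness is invariant under $\mathrm{GL}_n(O)$. Define
$$Z_j(W,n)=\gamma_n^{-1}\,\theta_j(n)\cdots\theta_{k-1}(n)\cdot\operatorname{Prob}(x\text{ is good}).$$
For $j=k$, only the independence condition remains. Therefore
$$Z_k(W,n)=\frac{\omega_{g_k}(n)}{\gamma_n}=\binom{g_k}n_{1/q}.\tag{9}$$

Now let $j<k$. For each totally singular $X\subset V_j$, choose a basis that begins with a basis of $X\cap U_j$. Choose a splitting $W=H\perp W'$ as in Lemma 7, and put $R_X=R_j(W')$.

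**Proposition 8.** *For $j<k$,*
$$Z_j(W,n)=\theta_j(n)\sum_s q^{n(s-v_j)}\sum_X\omega_t(\dim X\cap U_j)\,Z_{j+1}(R_X,n-s).$$
*Here $s$ runs over the integers $0\le s\le\min(n,w_j)$ for which $t=g_{j+1}-(n-s)$ is nonnegative, and $X$ runs over the totally singular $s$-subspaces of $V_j$.*

*Proof.* A good tuple spans a totally singular subspace $X\subset V_j$. Fix $X$, and let $s=\dim X$.

*Normalizing the tuple.* There are $q^{ns}\gamma_n/\gamma_{n-s}$ tuples in $V_j^n$ spanning $X$. Each occurs as the reduction of $x$ with probability $q^{-nv_j}$, and $\mathrm{GL}_n(O)$ permutes them transitively. It therefore suffices to compute the probability of goodness conditional on
$$x\equiv(e_1,\dots,e_s,0,\dots,0)\pmod{W_{j+1}}.$$

We have $W_{j+1}=HP\perp R_X$. Write $e,f$ for the rows $(e_l),(f_l)$. Then $x=e\xi+f\zeta+y$, where
$$\xi\in(1_s\mid0)+\mathrm{Mat}_{s\times n}(P),\qquad\zeta\in\mathrm{Mat}_{s\times n}(P),\qquad y\in R_X^n$$
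are independent and uniformly distributed.

Fix $\xi$, and append the rows $(0\mid1_{n-s})$ to obtain $T\in\mathrm{GL}_n(O)$. The substitution $x\mapsto xT^{-1}$ preserves goodness and the distribution of $(\zeta,y)$. So we may assume $\xi=(1_s\mid0)$.

*The integrality conditions.* The values of $h$ and $Q$ on $x_{s+1},\dots,x_n$ are now equal to those on $y_{s+1},\dots,y_n$. For $i\le s$ and $l>i$ we have
$$Q(x_i)=[\Pi^j\zeta_{ii}]+Q(y_i),\qquad h(x_i,x_l)=\Pi^j\zeta_{il}+\varepsilon\overline{\Pi^j\zeta_{li}}+h(y_i,y_l),$$
where $\zeta_{li}=0$ for $l>s$.

Fix $y$ and the entries of $\zeta$ below the diagonal. Since $R_X$ is $(j+1)$-integral, the displayed values are independent and uniformly distributed in $A_{j+1}$ and $P^{j+1}$, respectively. There are $s$ values of the first kind and $\binom n2-\binom{n-s}2$ of the second. They all lie in $A_k$, respectively $P^k$, with probability
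$$\prod_{i=j+1}^{k-1}\frac{\theta_i(n-s)}{\theta_i(n)}.\tag{10}$$
This probability does not depend on $y$.

*The independence condition.* This involves only $y$, because
$$\rho(x_i)=\rho(e_i)+\rho(y_i)\quad(i\le s),\qquad\rho(x_i)=\rho(y_i)\quad(i>s).$$
Put $G=\rho(R_X)=\rho(W_{j+1})$ and $c=\dim X\cap U_j$. The map $\rho$ induces an isomorphism $V_j/U_j\cong\rho(W)/G$. Hence $\rho(x_{c+1}),\dots,\rho(x_s)$ are linearly independent modulo $G$, and all the other $\rho(x_i)$ lie in $G$. Moreover, $\rho(x_1),\dots,\rho(x_c)$ are independent uniform elements of $G$.

For $x$ to be good, the tuple $(y_{s+1},\dots,y_n)$ must be good, which forces $t\ge0$. Given such a tuple, the independence condition for $x$ holds with probability $\omega_t(c)$.

The conditional probability of goodness is thus the product of (10), $\omega_t(c)$, and the probability that a tuple in $R_X^{n-s}$ is good. Multiply by $q^{n(s-v_j)}\gamma_n/\gamma_{n-s}$, sum over $X$, and insert the definition of $Z$. ∎

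### 4.3. Conclusion of the proof

Return to $W=L\perp M(-1)$. For $x\in W^n$, the vectors $\rho(x_i)$ are independent exactly when the $M$-components of the $x_i$ form a basis. This has probability $\gamma_n$. Given that basis, the $L$-components define a uniformly distributed $f\in\operatorname{Hom}(M,L)$, and $x$ is good exactly when $f$ is a $k$-isometry. Hence
$$\alpha_k(M,L)=Z_0(W,n).\tag{11}$$

By Lemma 7(c), the numbers $g_i$ and the types of $U_i,V_i$ for $R_X$ depend on $X$ only through $s$. Descending induction on $j$, using (9), Proposition 8 and Lemma 5(b), shows that $Z_j$ depends only on $n$ and these data. In particular, $Z_{j+1}(R_X,n-s)$ can be taken out of the sum over $X$.

Apply Proposition 8 for $j=0,\dots,k-1$, with successive dimensions $s_j$. At stage $j$ there remain $n_j$ vectors, and $r_j$ hyperbolic planes have been removed from $U_j$ and $V_j$. Call the resulting pair $U_j^\circ\subset V_j^\circ$. Then $\dim V_j^\circ=v_j-2r_j$, and the restrictions on $s_j$ are exactly the admissibility conditions. By Lemma 5(b), the sum over $X$ is
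$$\sum_{\substack{X\subset V_j^\circ\text{ totally singular}\\ \dim X=s_j}}\omega_{t_j}(\dim X\cap U_j^\circ)=\Phi_j.\tag{12}$$
Together with (9), this proves (3).

For positivity, note that $U_j^\circ$ has codimension $d_j=g_j-g_{j+1}$. Admissibility and $g_0=n$ give $n_j\le g_j$, so
$$s_j-d_j=t_j-(g_j-n_j)\le t_j.$$
By Lemma 5(c), some $X$ in (12) has $\dim X\cap U_j^\circ\le t_j$. Hence $\Phi_j>0$.

Suppose $g_k=0$. Then every admissible sequence has $n_k=0$. By (8), its extension by zeros is admissible, and all the new factors equal $1$. So $\alpha_i=\alpha_k$ for $i\ge k$.

Finally, suppose $M^\#P^\nu\subset M$, and let $x\in W_{2\nu+1}$. Lemma 7(a) gives $WP^\nu\subset W_{2\nu}$, so $h(x,W)\subset P^{\nu+1}$. The $M$-component of $x$ therefore lies in $M^\#P^{\nu+1}\subset MP$. Hence $g_{2\nu+1}=0$. ∎

The proof shows more generally that (3) computes $Z_0(W,n)$ for any integral $W$ with a surjection $\rho:W\to\kappa^n$.

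## 5. Proofs of the corollaries

**Proof of Corollary 2.** The $k$-isometries form a compact open set. By Theorem 1, it is nonempty exactly when an admissible sequence exists. Any admissible sequence satisfies
$$n-n_{j+1}=(r_j+s_j)+(r_{j-1}+s_{j-1})\le w_j+w_{j-1}.\tag{13}$$
Since $n_{j+1}\le g_{j+1}$, this implies (4).

Conversely, assume (4) and put $n_{j+1}=\max(0,\,n-w_j-w_{j-1})$. By (8), we have $0\le s_j\le w_j-w_{j-2}$, and so $r_j+s_j\le w_j$. Condition (4) gives $t_j\ge0$. The sequence is therefore admissible.

The second assertion follows by compactness. The last follows from $\alpha_k=\alpha_{2\nu+1}$ for $k\ge2\nu+1$. ∎

**Proof of Corollary 3.** Since $p^jW\subset W_j\subset W$, each $W_j$ has a Hermite basis with entries at most $p^j$. The radical of $W_j/pW_j$ is found by linear algebra, because $Q$ is $\mathbb F_p$-linear on the kernel of $h$. The types of $U_j$ and $V_j$ are determined by dimensions together with a Legendre symbol or an Arf invariant. All these data are computable in polynomial time.

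We have $n_j=n-r_j-r_{j+1}$ and $r_{j+2}=r_j+s_j$. So the $j$-th factor in (3) and the $j$-th admissibility condition depend only on $j$ and the transition
$$(r_j,r_{j+1})\longrightarrow(r_{j+1},r_{j+2}).$$
Thus (3) is obtained by multiplying $k$ matrices of size at most $(n+1)^2$. Their entries lie in $\mathbb Z[1/p]$ and have polynomial bit length.

For nondegenerate $M$, take $\nu$ to be the valuation of the Gram determinant of $h_M$. This is polynomially bounded in the input length. ∎

## 6. Proof of Theorem 4

Give $W=L\oplus L'$ the form pulled back from $L\perp L(-1)$ by $(x,u)\mapsto(x+u,x)$. Explicitly,
$$Q_W(x,u)=Q(u)+[h(x,u)],\qquad h_W\bigl((x,u),(x',u')\bigr)=h(x,u')+h(u,x')+h(u,u').$$
Put $\rho(x,u)=x\bmod LP$. As in (11), $\beta(L,L')$ is the limit of $Z_0(W,n)$ as $k\to\infty$. We show that (3) has a single term, and evaluate it.

Set $W_j=W$ for $j<0$. The recursion $W_{j+1}=R_j(W_j)$ then holds for all $j$.

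**Step 1: the chain.** We claim that $W_j=N_j\oplus C_j$ with $C_j\subset N_j\subset L$. For $j\le0$, take $N_j=L$ and $C_j=L'$.

Assume the claim for $j$. An element $(x,u)\in W_j$ lies in $W_{j+1}$ exactly when
$$h(u,N_j)\subset P^{j+1},\qquad h(x+u,C_j)\subset P^{j+1},\qquad Q(u)+[h(x,u)]\in A_{j+1}.$$
Because $C_j\subset N_j$, these conditions decouple. We obtain
$$N_{j+1}=N_j\cap C_j^\#P^{j+1},\qquad C_{j+1}=\{u\in C_j\cap N_j^\#P^{j+1}:Q(u)\in A_{j+1}\},$$
and $C_{j+1}\subset N_{j+1}$. This proves the claim.

Since $C_{j-1}P\subset C_j$, induction and duality give
$$N_j=L\cap C_{j-1}^\#P^j,\qquad N_j^\#P^j=L^\#P^j+C_{j-1}.\tag{14}$$
Induction also gives $B_j\subset C_j$, and hence $C_j\cap L^\#P^j=B_j$. By Lemma 7(a) and (14),
$$C_{j-2}P\subset C_j\subset N_{j-1}^\#P^j=L^\#P^j+C_{j-2}P.$$
It follows that $C_j=B_j+C_{j-2}P$.

For $x\in L$, the condition $h(x,C_j)\subset P^j$ is therefore equivalent to $h(x,C_{j-2})\subset P^{j-1}$. By (14), this says that
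$$N_{j+1}\cap LP=N_{j-1}P.\tag{15}$$
Also, $C_{2i}\supset L'P^i$ gives $N_{2i+1}\subset(L')^\#P^{i+1}$. So $g_j=0$ for large $j$.

**Step 2: there is only one term.** Write $V_j=\bar N\oplus\bar C$, where $\bar N=N_j/N_{j+1}$ and $\bar C=C_j/C_{j+1}$. The space $\bar N$ is totally singular, and $\bar N^\perp=\bar N\oplus K$, where
$$K=\frac{C_j\cap N_j^\#P^{j+1}}{C_{j+1}}\cong\frac{B_j\cap L^\#P^{j+1}}{B_{j+1}}.$$
The isomorphism follows from (14) and $C_{j-1}P\subset C_{j+1}$.

The space $K$ is anisotropic by the definition of $C_{j+1}$. It is orthogonal to $V_j$ because $C_j\subset N_j$. Hence
$$K=K(V_j),\qquad w_j=\dim\bar N,\qquad a_j=\dim K.$$
By (15),
$$g_{j+1}=\operatorname{length}(N_{j+1}/N_{j-1}P)=n-w_j-w_{j-1}.$$
By (13), the only admissible sequence is $n_j=g_j$. For this sequence,
$$t_j=0,\qquad r_j=w_{j-2},\qquad s_j=d_j=g_j-g_{j+1}.$$
So $V_j^\circ$ has type $(0,d_j,a_j)$, and $U_j^\circ$ has dimension $u_j=d_j+a_j$. By (12), $\Phi_j$ is the number of totally singular complements of $U_j^\circ$ in $V_j^\circ$.

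**Step 3: identification of $Y_j$.** By (15), $U_j=S\oplus\bar C$, where $S=N_{j-2}P/N_{j-1}P\subset\bar N$ has dimension $w_{j-2}$. No nonzero vector of $S$ is orthogonal to $\bar C$. So $S$ extends to $w_{j-2}$ hyperbolic planes inside $U_j$.

Since $\Phi_j$ depends only on types, we may remove these particular planes. Then $K\subset U_j^\circ$ and $U_j^\circ\cong S^\perp\cap\bar C$. By (14), this last space is the image in $\bar C$ of
$$C_j\cap N_{j-2}^\#P^j=C_j\cap(L^\#P^j+C_{j-3}P^2)=B_j+C_{j-3}P^2.$$
As $C_{j-3}P^2\subset C_{j+1}$, it is the image of $B_j$, with the induced form. Hence $U_j^\circ/\operatorname{rad}U_j^\circ\cong Y_j$.

Lemma 6 now gives $\eta_j\in\{0,1\}$ and
$$\Phi_j=2^{\eta_j}\,|\operatorname{Aut}Y_j|\,q^{\Delta(u_j)-\Delta(y_j)}.$$

**Step 4: the power of $q$.** The module $L/(N_{j+1}+LP)$ has length $n-g_{j+1}$. By duality and (14), so does
$$\frac{(L^\#P^{j+1}+C_j)\cap L^\#P^j}{L^\#P^{j+1}}\cong\frac{B_j}{B_j\cap L^\#P^{j+1}}.$$
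Thus $\dim(B_j/B_{j+1})=n-g_{j+1}+a_j$, which means that $c_j=g_j-u_j$.

The $j$-th factor in (3) is $\theta_j(g_j)\,q^{-g_ju_j}\,\Phi_j$. The identities
$$\theta_j(g)\,q^{-gu+\Delta(u)}=\theta_j(g-u),\qquad q^{-\Delta(y)}=\theta_j(y)\,q^{-y^2}$$
turn it into the $j$-th factor in (5). It equals $1$ once $g_j=0$. This proves (5).

**Step 5: the index.** Let $\mathcal S_k\subset\operatorname{End}L$ be the set of $k$-isometries. These compact sets decrease, and their intersection is $\operatorname{Aut}L$ because $L$ is nondegenerate. So for large $k$, the set $\mathcal S_k$ is covered by the cosets $\sigma+\operatorname{Hom}(L,L')$ with $\sigma\in\operatorname{Aut}L$.

There are $[\operatorname{Aut}L:\operatorname{Aut}(L,L')]$ such cosets, each of measure $[L:L']^{-n}$. Right multiplication by $\operatorname{Aut}L$ permutes them transitively, and preserves both $\mathcal S_k$ and the measure. This gives (6). ∎

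## 7. Special cases and examples

### Wildly ramified hermitian lattices

Let $D/F$ be a ramified quadratic extension of residue characteristic 2, with different $P^\lambda$. Let $L=\perp_iL_i$ be integral, with $L_i$ being $P^i$-modular, and take $L'=L$. Put
$$L^{(j)}=L\cap L^\#P^j=\perp_iL_iP^{\max(0,j-i)}.$$
Let $\mu_j$ be the least $F$-valuation of $h(x,x)$ on $L^{(j)}$, and put
$$\ell_j=\max\bigl(0,\ \lfloor(j+\lambda)/2\rfloor-\mu_j\bigr).$$
Then the exponents in (5) are given by
$$c_j=\sum_{i>j}\operatorname{rank}L_i+\ell_j-\ell_{j+1},\qquad\eta_j=1\iff y_j\text{ is odd and }\ell_{j+1}=0.$$

*Proof.* The trace identifies $A_j$ with the ideal of $F$ of valuation $\lfloor(j+\lambda)/2\rfloor$. The additive map $Q:L^{(j)}\to A/A_j$ has kernel $B_j$ and image of order at most $q^{\ell_j}$. A vector attaining $\mu_j$ generates a submodule of $L^{(j)}/B_j$ of length $\ell_j$. So $L^{(j)}/B_j$ has length exactly $\ell_j$, which gives the formula for $c_j$.

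The form $h$ is alternating on $Y_j$, and $\dim K(Y_j)\le\delta_j$. So $K(Y_j)\ne0$ exactly when $y_j$ is odd, and then $\delta_j=1$. In that case $B_j\cap L^{(j+1)}\ne B_{j+1}$ exactly when $\ell_{j+1}>0$. To see this, multiply a vector attaining $\mu_{j+1}$ by powers of $\Pi$. ∎

The following hand computations illustrate the formulas. They are not used in the proofs.

### Odd residue characteristic

For quadratic lattices with $q$ odd, let $\bar L_i,\bar M_i$ be the residual spaces of the Jordan constituents of scale $P^i$. Then
$$V_j=\mathop{\perp}_{i\le j,\ i\equiv j\ (2)}\bigl(\bar L_i\perp\bar M_i(-1)\bigr),\qquad g_j=\sum_{i\ge j}\dim\bar M_i,$$
and $U_j$ is obtained by omitting $\bar M_j(-1)$.

Let $H^+$ and $H^-$ be the split and anisotropic unimodular planes. Take $L=(H^+)^{N+1}\perp H^+(\Pi)$ and $M=\langle1\rangle\perp H^-(\Pi)$, with $N\ge2$. Put $X=q^{-N}$. The admissible sequences are $(3,0,0)$ and $(3,1,0)$. They contribute
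$$(1-X/q)(1-X^2)(1-q^2X^2)\quad\text{and}\quad(1-X/q)(1-X^2)(q^2-1)X^2.$$
The sum is $(1-X/q)(1-X^2)^2$, in agreement with [HLSYZ, §1.3].

### Three squares represented by four squares over $\mathbb Z_2$

Here $V_0$ has type $(0,0,1)$. The space $V_1$ consists of the even-weight vectors in $\mathbb F_2^7$ and has type $(0,3,0)$. The subspace $U_1$ has type $(1,0,2)$, and $(g_0,g_1,g_2)=(3,3,0)$.

The only admissible sequence is $(3,3,0)$. It has $\Phi_0=1$ and $\Phi_1=30-6$. Hence $\alpha=2^3\cdot2^{-3}\cdot24=24$.

### The last example of [BV, §5]

Let $Q=x_1^2+2x_2^2+2x_3^2+4x_4^2$ over $\mathbb Z_2$. For $L'=L$ we find $(c_j)=(3,3,1,1,0,\dots)$. The nonzero spaces $Y_j$ are the lines $Y_0,\dots,Y_4$, and $\eta_j=1$ exactly for $j=3,4$. Thus $\beta(L,L)=2^{16}$.

Similarly, $\beta(L,2L)=2^{30}$ and $\beta(L,4L)=2^{37}$. By (6), the images of $O(L)$ modulo 2 and modulo 4 have orders $2^2$ and $2^{11}$. These are the orders found in [BV].

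## References

- [Be] C. N. Beli, *Representations of quadratic lattices over dyadic local fields*, arXiv:1905.04552.
- [BV] S. Brandhorst, D. C. Veniani, *Hensel lifting algorithms for quadratic forms*, arXiv preprint, March 2023.
- [C1] S. Cho, *Group schemes and local densities of quadratic lattices in residue characteristic 2*, Compos. Math. 151 (2015).
- [C2] S. Cho, *Group schemes and local densities of ramified hermitian lattices in residue characteristic 2*, Parts I and II, arXiv:1210.7894 and arXiv:1806.00726.
- [C3] S. Cho, *A uniform construction of smooth integral models and a recipe for computing local densities*, arXiv:1412.6218.
- [C4] S. Cho, *On the local density formula and the Gross–Keating invariant*, with an appendix by T. Ikeda and H. Katsurada, Math. Z. 296 (2020).
- [CLL] S. Cho, C.-H. Lee, J. Lee, *A uniform closed formula for local densities of dyadic quadratic lattices*, arXiv:2612.10202.
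- [CS] J. H. Conway, N. J. A. Sloane, *Low-dimensional lattices IV: the mass formula*, Proc. Roy. Soc. London A 419 (1988).
- [GY] W. T. Gan, J.-K. Yu, *Group schemes and local densities*, Duke Math. J. 105 (2000).
- [Ha] J. Hanke, *Local densities and explicit bounds for representability by a quadratic form*, Duke Math. J. 124 (2004).
- [HLSYZ] Q. He, C. Li, Y. Shi, T. Yang, B. Zhu, *Functional equations for local density polynomials, intertwining operators and local gamma factors*, arXiv:2612.15718.
- [H1] Y. Hironaka, *Local zeta functions on hermitian forms and its application to local densities*, J. Number Theory 71 (1998).
- [H2] Y. Hironaka, *Classification of hermitian forms by the Iwahori subgroup and local densities*, Comment. Math. Univ. St. Pauli 49 (2000).
- [H3] Y. Hironaka, *Local densities of $p$-adic quaternion hermitian forms*, arXiv:2305.15654.
- [HL] Y. Hu, A. Lourdeaux, *Representations and $n$-universality of hermitian lattices over local and number fields*, arXiv:2610.38831.
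- [IK] T. Ikeda, H. Katsurada, *An explicit formula for the Siegel series of a quadratic form over a non-archimedean local field*, arXiv:1602.06617.
- [J] A. A. Johnson, *Integral representations of hermitian forms over local fields*, J. Reine Angew. Math. 229 (1968).
- [K] H. Katsurada, *An explicit formula for Siegel series*, Amer. J. Math. 121 (1999).
- [OM] O. T. O'Meara, *The integral representations of quadratic forms over local fields*, Amer. J. Math. 80 (1958).
- [SH] F. Sato, Y. Hironaka, *Local densities of representations of quadratic forms over $p$-adic integers (the non-dyadic case)*, J. Number Theory 83 (2000).
- [Si] C. L. Siegel, *Über die analytische Theorie der quadratischen Formen*, Ann. of Math. 36 (1935).
- [W1] G. L. Watson, *Transformations of a quadratic form which do not increase the class-number*, Proc. London Math. Soc. (3) 12 (1962).
- [W2] G. L. Watson, *The 2-adic density of a quadratic form*, Mathematika 23 (1976).
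- [Y] T. Yang, *Local densities of 2-adic quadratic forms*, J. Number Theory 108 (2004).
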